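# Golod Algebras of Polynomial Growth

Claude

*Autonomous unpublished manuscript*

## Abstract

Golod's solution of the Kurosh problem gives, over every field and for every $d\ge 2$, an infinite-dimensional algebra on $d$ generators in which any $d-1$ elements generate a nilpotent subalgebra. These algebras grow exponentially. Infinite-dimensional nil algebras of polynomial growth have been known since the work of Lenagan and Smoktunowicz, but they only guarantee that single elements are nilpotent.

We show that the full strength of Golod's theorem is compatible with polynomial growth. For every field and every $d$, we construct such an algebra of Gelfand–Kirillov dimension at most $4$. The main idea is to make Golod's comparison of $d-1$ with $d$ in a single interval of fixed length. The interval is surrounded by just enough freedom to absorb generators of arbitrarily large degree.

## 1 Introduction

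The Kurosh problem asks whether a finitely generated algebraic algebra must be finite-dimensional. Golod [1964] answered it in the negative using the inequality of Golod and Shafarevich [1964], and thereby also solved the general Burnside problem. Much later work concerns how small a counterexample can be.

***Nil algebras and Golod algebras.*** Golod's method proves more than the existence of nil algebras [Golod 1968]. Call an associative algebra without unit a *Golod algebra of rank $d$* if it is generated by $d$ elements, is infinite-dimensional, and every subalgebra generated by $d-1$ elements is nilpotent. Such algebras exist over every field for every $d\ge2$. In rank $2$ they are the infinite-dimensional nil algebras on two generators. In higher rank the condition is much stronger. It requires all $(d-1)^n$ products of length $n$ to vanish, where the nil condition requires only one power to vanish.

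***Growth.*** Let $A=\bigoplus_{n\geq 1}A_n$ be a graded algebra generated by the finite-dimensional space $A_1$. Its growth function and Gelfand–Kirillov dimension are
$$\gamma_A(n)=\sum_{m\le n}\dim A_m,\qquad \operatorname{GKdim}A=\limsup_{n\to\infty}\frac{\log\gamma_A(n)}{\log n}.$$
Algebras obtained from the Golod–Shafarevich inequality have exponential growth. This led Small to ask for an infinite-dimensional finitely generated nil algebra of finite Gelfand–Kirillov dimension. Lenagan and Smoktunowicz [2007] found one over each countable field. Examples of dimension $2$ are now known over all fields (see [Gubarev 2026]).

We answer the corresponding question for Golod algebras. For $d\ge3$ we know of no earlier example of subexponential growth, over any field.

**Theorem 1.1.** *Let $k$ be a field and let $d\ge2$. There is an infinite-dimensional graded $k$-algebra $A$, generated by $d$ elements of degree one, such that:*

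1. *any $d-1$ elements of $A$, homogeneous or not, generate a nilpotent subalgebra;*
2. $\operatorname{GKdim}A\le4$.

**Contributions.** The paper establishes the following.

- We construct Golod algebras of polynomial growth in every rank, with an exponent that depends neither on the rank nor on the field.
- We give a local form of Golod's counting argument, whose estimate is uniform in the degrees of the $d-1$ chosen elements.
- We deduce the same result for Lie algebras. We also obtain Golod's infinite $p$-groups with a filtration of polynomial growth.

The proof of Theorem 1.1 uses only linear algebra.

## 2 Overview

We first recall the two earlier ideas that the construction builds on (Sections 2.1 and 2.2). We then explain informally how to combine them (Section 2.3).

Throughout, $F=k\langle x_1,\dots,x_d\rangle$ is the free algebra with unit. The span of the words of length $n$ is $F_n$, and $F_+=\bigoplus_{n\ge1}F_n$. We put $K=d-1$.

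### 2.1 Golod's count

Elements $g_1,\dots,g_K\in F_+$ have $K^n$ products of length $n$, while $F_n$ has dimension $d^n$. For large $n$ the ratio $(K/d)^n$ is so small that one can impose all these products as relations and retain most of the free algebra.

This argument compares dimensions in degrees that tend to infinity. An algebra of polynomial growth has fewer than $K^n$ dimensions available in large degrees once $K\ge2$, so the comparison has to be made elsewhere.

### 2.2 Nested blocks

Lenagan and Smoktunowicz [2007] control growth by choosing a small space of homogeneous polynomials at each scale. Each space consists of combinations of products of elements from the previous scale.

We use this method in dual form. We choose spaces of *blocks* $U_0,U_1,\dots$, regarded as linear functionals on $F$. A polynomial is declared to be zero if it is annihilated by every contiguous piece of every block. The quotient is then infinite-dimensional by construction, and its growth is found by counting pieces.

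### 2.3 Counting in one interval

At the centre of each block we place a *core* of $\ell$ unrestricted letters, where $\ell$ depends only on $d$. In any term of a product of the $g_j$, at most $\ell$ factors meet the core. This gives at most $\ell K^\ell$ choices of factors, compared with $d^\ell$ choices of letters.

The outermost of these factors can extend arbitrarily far beyond the core, say by $p$ letters on the left and $q$ on the right. Every pair $(p,q)$ contributes new conditions. Suppose that the $p$ letters on either side of the core can vary in a space of dimension $Q(p)$. The conditions then take up a fraction of the block space of roughly
$$\ell\Bigl(\frac Kd\Bigr)^{\ell}\Bigl(\sum_{p\ge0}\frac1{Q(p)}\Bigr)^2 .$$
The series converges when $Q$ grows slightly faster than linearly. One value of $\ell$ therefore makes this fraction less than $1$ for all $g_1,\dots,g_K$.

It follows that the products of the $g_j$ span a proper subspace of the dual of any sufficiently long block. That subspace depends on the $g_j$, but a determinant vanishes on every proper subspace. We insert such determinants into the blocks at much larger scales, where they have almost no effect on growth.

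### Plan of the Paper.

- Section 3 defines the pieces of a block and the algebra associated with a sequence of blocks.
- Section 4 constructs the blocks and bounds the growth.
- Section 5 carries out the count in the core and proves Theorem 1.1.
- Section 6 treats Lie algebras and groups.
- Sections 7 to 9 cover related work, the limits of the method, and open questions. Proofs of the elementary lemmas are in Appendix A.

## 3 Algebras from Windows

We give $F$ the bilinear form $\langle\cdot,\cdot\rangle$ for which the words are orthonormal. It is nondegenerate on each $F_n$. Multiplication identifies $F_m\otimes F_n$ with $F_{m+n}$, and the form is the tensor product form under this identification. For subspaces $S,S'$, we write $SS'$ for the span of all products of an element of $S$ with an element of $S'$.

### 3.1 Windows and Cut Rank

Let $S\subseteq F_n$ be a subspace and let $0\le a\le b\le n$. The *window* $S[a,b]\subseteq F_{b-a}$ is the span of the polynomials
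$$f_{u,v}=\sum_{|w|=b-a}\langle f,uwv\rangle\, w ,$$
where $f\in S$ and $u,v$ are words of lengths $a$ and $n-b$. Its *length* is $b-a$. For a single polynomial $f$ we write $f[a,b]$ for $(kf)[a,b]$.

**Lemma 3.1.** *Let $S\subseteq F_n$ be a subspace.*

1. *For a subspace $W\subseteq F_{b-a}$, we have $S\subseteq F_aWF_{n-b}$ if and only if $S[a,b]\subseteq W$.*
2. *A window of a window of $S$ is a window of $S$.*
3. *If $a_1\le b_1\le\dots\le a_r\le b_r$ and $S[a_j,b_j]\subseteq W_j$ for every $j$, then*
$$S\subseteq F_{a_1}W_1F_{a_2-b_1}W_2\cdots W_rF_{n-b_r}.$$
4. *If $S$ is a product of nonzero homogeneous subspaces, then $S[a,b]$ is the product of the windows that $[a,b]$ cuts out of the factors.*

For $f\in F_n$, the spaces $f[0,c]$ and $f[c,n]$ are the column and row spaces of the same coefficient matrix. We call their common dimension the *rank of $f$ at $c$*. The *cut rank* of $f$ is the maximum of these ranks over $0\le c\le n$.

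**Lemma 3.2.**

1. *The rank at a fixed position is subadditive. The cut rank of a product of homogeneous polynomials is at most the largest cut rank of a factor.*
2. *Suppose that $S\subseteq F_n$ is spanned by $M$ polynomials of cut rank at most $\rho$. Then $S[0,c]$ and $S[c,n]$ have dimension at most $M\rho$, and every window of $S$ has dimension at most $M\rho^2$.*

### 3.2 The Algebra of a Sequence of Blocks

Let $U_t\subseteq F_{N_t}$, for $t\ge0$, be nonzero subspaces with $N_t\to\infty$. For $n\ge1$, let $\mathcal U_n\subseteq F_n$ be the sum of all windows of length $n$ of all the $U_t$. Define
$$I_n=\{f\in F_n:\langle f,\mathcal U_n\rangle=0\},\qquad I=\bigoplus_{n\ge1}I_n,\qquad A=F_+/I .$$

**Lemma 3.3.** *The subspace $I$ is a two-sided ideal, and $\dim A_n=\dim\mathcal U_n\ge1$ for every $n\ge1$. In particular, $A$ is infinite-dimensional.*

## 4 The Blocks

We now choose the spaces $U_t$. Each one has the previous space at its centre, with a small amount of new freedom and a long fixed factor on either side.

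### 4.1 Parameters

Since $K<d$, we can fix $\ell\ge1$ such that
$$100\,\ell^3K^\ell<d^\ell. \tag{1}$$
For $t\ge0$ define
$$R_t=2^{t+1}+3,\qquad N_t=\ell\prod_{s<t}R_s,$$
$$q_t=2(t+2)R_{t+1},\qquad Q_t=\prod_{s<t}q_s,\qquad \alpha_t=d^\ell Q_t^2 .$$
The space $U_t$ will have degree $N_t$ and dimension $\alpha_t$. The number $q_t$ measures the freedom added on each side at step $t$. It is chosen so that
$$\frac{N_{s+1}\,(s+1)!}{Q_s}
=\frac{\ell\prod_{t=0}^{s}(t+1)R_t}{2^s\prod_{t=1}^{s}(t+1)R_t}
=\frac{5\ell}{2^s}. \tag{2}$$

We also have $q_t\le\alpha_t$ for all $t$. Indeed, $q_0=28<d^\ell$ by (1). For $t\ge1$ we have $q_t\le3q_{t-1}\le q_{t-1}^2\le\alpha_t$.

### 4.2 The Recursion

We define, by recursion on $t$:

- a linearly independent set $\mathcal B_t\subseteq F_{N_t}$ of size $\alpha_t$, whose span is $U_t$;
- a subset $\mathcal V_t\subseteq\mathcal B_t$ of size $q_t$, whose span is $V_t$, and an element $z_t\in\mathcal V_t$;
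- a nonzero polynomial $Z_t\in V_t^{\,2^t}$.

The set $\mathcal B_0$ consists of all words of length $\ell$. Once the data at level $t$ have been chosen, we put
$$\mathcal B_{t+1}=\{Z_t\,v\,b\,v'Z_t : v,v'\in\mathcal V_t,\ b\in\mathcal B_t\}.$$
These $q_t^2\alpha_t=\alpha_{t+1}$ polynomials are linearly independent and have degree $R_tN_t=N_{t+1}$. Thus
$$U_{t+1}=Z_tV_tU_tV_tZ_t\ \subseteq\ V_t^{\,2^t+1}\,U_t\,V_t^{\,2^t+1}\ \subseteq\ U_t^{\,R_t}. \tag{3}$$

It remains to choose $\mathcal V_t$, $z_t$ and $Z_t$. Call $t$ *special* if $t+1=\alpha_i2^{\alpha_i}$ for some $i$. Such an $i$ is unique, and it satisfies $i<\alpha_i\le t$.

If $t$ is not special, choose $\mathcal V_t$ and $z_t$ arbitrarily and put $Z_t=z_t^{2^t}$.

If $t$ is special, write $\alpha=\alpha_i$ and $\mathcal B_i=\{b_1,\dots,b_\alpha\}$. We pad these elements to level $t$ by setting
$$c_r=P\,b_r\,P',\qquad P=Z_{t-1}z_{t-1}\cdots Z_iz_i,\qquad P'=z_iZ_i\cdots z_{t-1}Z_{t-1}.$$
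The $c_r$ are distinct elements of $\mathcal B_t$. Since $\alpha\le t\le q_t\le\alpha_t$, we can choose $\mathcal V_t$ to contain all of them. Take any $z_t\in\mathcal V_t$ and define
$$\Delta_t=\sum_{\sigma\in S_\alpha}\operatorname{sgn}(\sigma)\,c_{\sigma(1)}\cdots c_{\sigma(\alpha)},\qquad Z_t=\Delta_t\,z_t^{\,2^t-\alpha}. \tag{4}$$
The summands of $\Delta_t$ are linearly independent, so $Z_t\ne0$ in every characteristic.

From now on, $A$ denotes the algebra that Section 3.2 associates with these spaces $U_t$.

**Lemma 4.1.** *Every element of $\mathcal B_t$ has cut rank at most $t!$, and $Z_t$ has cut rank at most $(t+1)!$.*

The reason is that an alternating sum of $\alpha$ factors multiplies the cut rank by at most $\alpha2^\alpha$. We introduced that sum only when $t+1$ had reached this value.

### 4.3 Growth

By (3), a factor $U_t$ inside a longer block always has neighbours from the much smaller space $V_t$. This bounds the number of independent windows.

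**Proposition 4.2.** *We have $\operatorname{GKdim}A\le4$.*

*Proof.* Let $n\le N_t$. For $t'\le t$, the space $U_{t'}$ is a window of $U_{t+1}$. Hence only the spaces $U_{t'}$ with $t'>t$ are needed to span $\mathcal U_n$.

By (3), each of these spaces lies in a power of $V_t^{\,2^t+1}U_tV_t^{\,2^t+1}$. An interval of length $n$ meets at most two consecutive factors of this product, and at most one of them is a factor $U_t$. Since $V_t\subseteq U_t$, Lemma 3.1(4) gives
$$\mathcal U_n\subseteq\sum_{0\le a<N_t}(V_tU_t+U_tV_t)[a,a+n].$$
The space $V_tU_t+U_tV_t$ is spanned by at most $2q_t\alpha_t$ polynomials of cut rank at most $t!$. Lemmas 3.2 and 3.3 now give
$$\dim A_n\le2N_tq_t\alpha_t(t!)^2,\qquad \gamma_A(N_t)\le2N_t^2q_t\alpha_t(t!)^2 .$$

From the definitions,
$$\log_2N_t=\tfrac12t^2+O(t),\qquad \log_2\alpha_t=t^2+O(t\log t),\qquad \log_2\bigl(q_t(t!)^2\bigr)=O(t\log t).$$
For $N_{t-1}<n\le N_t$ we therefore have
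$$\log_2\gamma_A(n)\le2t^2+O(t\log t),\qquad \log_2n\ge\tfrac12t^2-O(t).$$
The upper limit of the quotient is at most $4$. □

## 5 Subalgebras on Fewer Generators

Fix $g_1,\dots,g_K\in F_+$ of degree at most $D$, where $D\geq1$. We write $f^{(n)}$ for the homogeneous component of degree $n$ of a polynomial $f$. Let $G_n\subseteq F_n$ be the span of the components $(g_{j_1}\cdots g_{j_m})^{(n)}$ of all products of these elements. Our aim is to prove that $G_n\subseteq I_n$ for all large $n$.

Put $h_t=(N_t-\ell)/2$. The core of $U_t$ is its central factor $U_0=F_\ell$, which occupies the interval $[h_t,h_t+\ell]$. For the rest of this section, fix $i$ with $h_i\ge D$.

### 5.1 Covering the Core

We first describe the part of a product that meets the core. For $p,q\ge0$ and a sequence $\mathbf j=(j_1,\dots,j_m)$ of indices with $1\le m\le\ell$, define
$$H_{p,q,\mathbf j}=\sum g_{j_1}^{(n_1)}\cdots g_{j_m}^{(n_m)} .$$
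The sum ranges over positive integers $n_1,\dots,n_m$ such that
$$n_1+\dots+n_m=p+\ell+q,\qquad p<n_1+\dots+n_r<p+\ell\quad(1\le r<m).$$
There are at most $\ell K^\ell$ sequences $\mathbf j$. Let
$$W=\sum_{0\le p,q<D}\ \sum_{\mathbf j}F_{h_i-p}\,H_{p,q,\mathbf j}\,F_{h_i-q}\ \subseteq F_{N_i}.$$

**Lemma 5.1.** *For every $n$, every window of $G_n$ of length $N_i$ is contained in $W$.*

*Proof.* Consider an interval $[a,a+N_i]\subseteq[0,n]$ and put $c=a+h_i$. Expand a spanning element of $G_n$ as
$$(g_{j_1}\cdots g_{j_M})^{(n)}=\sum_{n_1+\dots+n_M=n}g_{j_1}^{(n_1)}\cdots g_{j_M}^{(n_M)},\qquad 1\le n_r\le D .$$
For a given term, let $e_r=n_1+\dots+n_r$, with $e_0=0$. Let $\mu$ be the largest index with $e_\mu\le c$, and let $\nu$ be the smallest index with $e_\nu\ge c+\ell$. Put
$$p=c-e_\mu,\qquad q=e_\nu-c-\ell .$$
Consecutive $e_r$ differ by at most $D$, so $0\le p,q<D$. The numbers $e_{\mu+1},\dots,e_{\nu-1}$ lie strictly between $c$ and $c+\ell$, so $1\le\nu-\mu\le\ell$.

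Collect the terms with the same $(\mu,\nu,p,q)$. Their sum is
$$(g_{j_1}\cdots g_{j_\mu})^{(c-p)}\ H_{p,q,(j_{\mu+1},\dots,j_\nu)}\ (g_{j_{\nu+1}}\cdots g_{j_M})^{(n-c-\ell-q)},$$
where an empty product is $1$. This polynomial lies in $F_aWF_{n-a-N_i}$. The claim follows from Lemma 3.1(1). □

### 5.2 The Local Count

Every $y\in F_{N_i}$ defines a linear functional $\langle\cdot,y\rangle$ on $U_i$. Let $\pi\colon F_{N_i}\to U_i^*$ be the resulting linear map. The following inequality is the central step of the proof.

**Proposition 5.2.** *We have $\dim\pi(W)<\alpha_i$.*

*Proof.* Unfolding (3) gives
$$U_i=(Z_{i-1}V_{i-1})\cdots(Z_0V_0)\ F_\ell\ (V_0Z_0)\cdots(V_{i-1}Z_{i-1}).$$
The factor $Z_sV_s$ occupies the interval $[h_i-h_{s+1},\,h_i-h_s]$. By Lemmas 3.2(1) and 4.1, it is spanned by $q_s$ polynomials of cut rank at most $(s+1)!$.

For $0\le p<D$, let $s=s(p)<i$ be determined by $h_s\le p<h_{s+1}$, and put
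$$\varepsilon(p)=\frac{(s+1)!}{Q_s}.$$
The position $h_i-p$ lies in the interval of the factor $Z_sV_s$. Lemmas 3.1(4) and 3.2(2) therefore give
$$\dim U_i[0,h_i-p]\ \le\ q_{i-1}\cdots q_{s+1}\cdot q_s\,(s+1)!\ =\ Q_i\,\varepsilon(p).$$
In the same way, $\dim U_i[h_i+\ell+q,N_i]\le Q_i\,\varepsilon(q)$ for $0\le q<D$.

Now fix $p$, $q$ and $\mathbf j$, and consider the bilinear map
$$F_{h_i-p}\times F_{h_i-q}\to U_i^*,\qquad (y,y')\mapsto\pi(y\,H_{p,q,\mathbf j}\,y').$$
By Lemma 3.1(1), it vanishes whenever $y$ is orthogonal to $U_i[0,h_i-p]$. It also vanishes whenever $y'$ is orthogonal to $U_i[h_i+\ell+q,N_i]$. Its values therefore span a space of dimension at most $Q_i^2\,\varepsilon(p)\,\varepsilon(q)$.

At most $N_{s+1}$ integers $p$ satisfy $s(p)=s$. Hence (2) yields
$$\sum_{0\le p<D}\varepsilon(p)\ \le\ \sum_{s\ge0}\frac{5\ell}{2^s}\ =\ 10\ell ,$$
independently of $D$. Summing over $p$, $q$ and $\mathbf j$, and using (1), we obtain
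$$\dim\pi(W)\ \le\ \ell K^\ell\,(10\ell)^2\,Q_i^2\ <\ d^\ell Q_i^2\ =\ \alpha_i .\qquad\square$$

### 5.3 Assembling the Proof

Write $\alpha=\alpha_i$, and let $t=\alpha2^\alpha-1$ be the special level belonging to $i$.

**Lemma 5.3.** *The space $G_n$ is orthogonal to $F_a\Delta_tF_b$ whenever $a+\deg\Delta_t+b=n$.*

*Proof.* The polynomials $P$ and $P'$ used in (4) both have degree $e=h_t-h_i$. By Lemmas 5.1 and 3.1(3),
$$G_n\subseteq F_a\,(F_eWF_e)^\alpha\,F_b .$$
It thus suffices to consider products
$$f=y\,(u_1w_1u_1')\cdots(u_\alpha w_\alpha u'_\alpha)\,y',$$
with $y\in F_a$, $y'\in F_b$, $u_m,u_m'\in F_e$ and $w_m\in W$. For $v\in F_a$ and $v'\in F_b$, formula (4) gives
$$\langle v\Delta_tv',f\rangle=\langle v,y\rangle\langle v',y'\rangle\ \prod_{m=1}^\alpha\langle P,u_m\rangle\langle P',u'_m\rangle\ \cdot\ \det\bigl(\langle b_r,w_m\rangle\bigr)_{r,m=1}^{\alpha}.$$
The columns of this matrix are the coordinates of $\pi(w_1),\dots,\pi(w_\alpha)$. They are linearly dependent by Proposition 5.2, so the determinant is zero. □

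*Proof of Theorem 1.1.* The algebra $A$ is graded and is generated by the images of $x_1,\dots,x_d$. It is infinite-dimensional by Lemma 3.3, and $\operatorname{GKdim}A\le4$ by Proposition 4.2.

Given $K=d-1$ elements of $A$, lift them to $g_1,\dots,g_K\in F_+$ and choose $D$, $i$ and $t$ as above. Let $n\ge2N_{t+1}$, and consider a window of length $n$ of some $U_{t'}$. Then $t'>t+1$, so $U_{t'}$ lies in a power of $U_{t+1}$ by (3). The interval of the window contains a whole factor $U_{t+1}$ of this power.

Every element of $U_{t+1}$ has $\Delta_t$ as a left factor. The window is therefore contained in $F_a\Delta_tF_b$ for some $a$ and $b$. By Lemma 5.3 it is orthogonal to $G_n$. As the window was arbitrary, $G_n\subseteq I_n$.

The $g_j$ have no constant terms. A product of at least $2N_{t+1}$ of them thus has components only in degrees $n\ge2N_{t+1}$, and so lies in $I$. Hence the subalgebra generated by the given elements is nilpotent. □

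## 6 Lie Algebras and Groups

Golod's passage from associative algebras to Lie algebras and groups also applies to $A$, and it preserves the growth bound. We use the same letters $x_j$ for the generators of $A$.

**Corollary 6.1.** *Over every field and for every $d\ge2$, there is an infinite-dimensional $d$-generated graded Lie algebra of Gelfand–Kirillov dimension at most $4$ in which any $d-1$ elements generate a nilpotent subalgebra.*

*Proof.* Let $\mathfrak g$ be the Lie subalgebra of $A$ generated by $x_1,\dots,x_d$. It is graded with $\mathfrak g_n\subseteq A_n$, which gives the growth bound. Any $d-1$ elements of $\mathfrak g$ lie in a nilpotent associative subalgebra, so they generate a nilpotent Lie algebra.

Suppose that $\mathfrak g$ had a finite basis $y_1,\dots,y_m$. By the spanning part of the Poincaré–Birkhoff–Witt theorem, the nonempty ordered monomials $y_1^{e_1}\cdots y_m^{e_m}$ would span $A$. Each $y_j$ is nilpotent, so only finitely many of these monomials are nonzero. This contradicts $\dim A=\infty$. □

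**Corollary 6.2.** *For every prime $p$ and every $d\ge2$, there is an infinite $d$-generated $p$-group $\Gamma$ in which any $d-1$ elements generate a finite subgroup. It has a chain of normal subgroups $\Gamma=\Gamma_1\ge\Gamma_2\ge\cdots$ with*
$$\bigcap_n\Gamma_n=1,\qquad[\Gamma_m,\Gamma_n]\le\Gamma_{m+n},\qquad\log_p|\Gamma:\Gamma_n|\le n^{4+o(1)} .$$

*Proof.* Take $k=\mathbb F_p$. Since $A$ is nil, $1+A$ is a $p$-group. Let $\Gamma$ be the subgroup generated by $1+x_1,\dots,1+x_d$. Its linear span is $k\oplus A$, so it is infinite. Any $d-1$ elements of $\Gamma$ lie in $1+B$ for a finitely generated nilpotent subalgebra $B$, and this set is finite.

Put $\Gamma_n=\Gamma\cap(1+A_{\ge n})$. The first two displayed properties follow from the grading. The third holds because $\Gamma/\Gamma_n$ embeds in $1+A/A_{\ge n}$, which has order $p^{\gamma_A(n-1)}$. □

*Remark.* The last estimate concerns the indices of the filtration. It makes no claim about the word growth of $\Gamma$.

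## 7 Related Work

The comparison of $(d-1)^n$ with $d^n$, and the deductions in Section 6, are due to Golod [1964, 1968]. Ershov [2012] surveys the Golod–Shafarevich method and the size of the objects it produces.

Lenagan and Smoktunowicz [2007] constructed nil algebras of Gelfand–Kirillov dimension at most $20$ over countable fields. Lenagan et al. [2012] reduced the bound to $3$. Our nested block spaces, and the ideal defined by testing at every offset, are a dual version of their framework.

Over arbitrary fields, Bell and Young [2011] obtained nil algebras whose growth is bounded by any prescribed superpolynomial function. Greenfeld and Zelmanov [2022] constructed nil algebras of intermediate and oscillating growth. Gubarev [2026] gives a two-generated nil algebra of dimension $2$, and records a construction by Zheng of such an algebra over an arbitrary field. These recent results are stronger than Theorem 1.1 for $d=2$, so the new cases of our theorem are those with $d\ge3$. We know Zheng's work only through Gubarev's account, and claim no priority for using alternating sums to treat uncountably many elements together.

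Smoktunowicz and Bartholdi [2014] showed that certain Golod–Shafarevich algebras have infinite-dimensional quotients of polynomial growth. They assume that the relations occur in sparse degrees and that their number is polynomial in the degree. For $d\ge3$, Golod's construction imposes exponentially many relations, so their theorem does not apply to it.

The vanishing of an alternating expression on too small a space is the classical principle behind the Capelli identities. Ranks of coefficient matrices at a cut, including the subset count used in Lemma 4.1, appear in the work of Nisan [1991] on noncommutative computation.

## 8 Discussion

The exponent $4$ can be read off from the construction. A window of length $n$ around a core has $n^{1+o(1)}$ dimensions of freedom on each side, and the core has about $n$ possible positions in the window. Summing over degrees contributes the fourth factor. The freedom on each side cannot be reduced by a power of $n$ in our argument, because the series in Proposition 5.2 would then diverge. This is a limitation of the proof, and we do not claim that $4$ is optimal.

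The nilpotency class that we obtain depends only on $d$ and on the degree $D$ of the chosen elements. It is very large. For fixed $d$ we can take $\alpha_i=D^{2+o(1)}$, and the bound $2N_{t+1}$ is doubly exponential in this quantity. The cause is the long delay before each determinant is inserted, which is also what keeps the cut ranks small.

## 9 Conclusion and Future Work

We have shown that Golod algebras of every rank exist over every field with Gelfand–Kirillov dimension at most $4$. Thus polynomial growth does not force a finitely generated algebra to be nilpotent, even when all its subalgebras on fewer generators are nilpotent.

Two questions remain open here.

***The least dimension.*** Every Golod algebra has Gelfand–Kirillov dimension at least $2$. Indeed, a finitely generated algebra of smaller dimension satisfies a polynomial identity, by Bergman's gap theorem [Krause and Lenagan 2000] and the theorem of Small et al. [1985]. A finitely generated nil algebra with a polynomial identity is nilpotent. For $d\ge3$, the infimum of the possible dimensions therefore lies between $2$ and $4$. We do not know whether it exceeds the value $2$ attained in rank $2$.

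***Matrix algebras.*** One may ask in addition that any $d-1$ elements of each matrix algebra $M_m(A)$ generate a nilpotent subalgebra. Matrix indices multiply the count in Proposition 5.2 by $m^2$, so a core of fixed length handles only finitely many $m$. For $d\ge3$, we do not know how slowly an algebra with this stronger property can grow.

## A Proofs for Sections 3 and 4

### A.1 Windows

*Proof of Lemma 3.1.* Every $f\in F_n$ has the unique expansion $f=\sum_{u,v}u\,f_{u,v}\,v$, where $u$ and $v$ range over the words of lengths $a$ and $n-b$. It lies in $F_aWF_{n-b}$ exactly when every $f_{u,v}$ lies in $W$. This proves (1).

Statement (2) follows from $(f_{u,v})_{u',v'}=f_{uu',v'v}$.

For (3), view $F_n$ as the tensor product of the spaces belonging to the intervals $[a_j,b_j]$ and to the gaps around them. Extend a basis of each $W_j$ to a basis of $F_{b_j-a_j}$, and use the word bases in the gaps. By (1), the expansion of $f\in S$ in the product basis involves only basis vectors of $W_j$ in the $j$th interval. This holds for every $j$, which proves the inclusion.

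For (4), identify a product of homogeneous subspaces with their tensor product. The map $f\mapsto f_{u,v}$ acts separately on the tensor factors, using the portions of $u$ and $v$ that lie in each factor. These portions vary independently. A factor outside $[a,b]$ contributes the space of scalars, since it is nonzero. Every other factor contributes its own window. □

*Proof of Lemma 3.2.* Subadditivity is that of matrix rank. For a product of nonzero polynomials, Lemma 3.1(4) shows that the rank at a position equals the rank of a factor whose interval contains that position. This proves (1).

For (2), windows are additive in $S$, so it suffices to treat one polynomial $f$ of cut rank at most $\rho$. The bounds for $f[0,c]$ and $f[c,n]$ hold by definition. Choose bases $(y_r)$ of $f[0,a]$ and $(y'_s)$ of $f[b,n]$. By Lemma 3.1(3), we can write
$$f=\sum_{r,s}y_r\,m_{rs}\,y'_s,\qquad m_{rs}\in F_{b-a}.$$
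Hence $f[a,b]$ lies in the span of at most $\rho^2$ polynomials $m_{rs}$. □

*Proof of Lemma 3.3.* Let $f\in I_n$, let $u$ and $v$ be words, and let $\varphi\in\mathcal U_{|u|+n+|v|}$. Lemma 3.1(2) gives $\varphi_{u,v}\in\mathcal U_n$. Therefore
$$\langle ufv,\varphi\rangle=\langle f,\varphi_{u,v}\rangle=0,$$
and $I$ is an ideal.

Nondegeneracy of the form gives $\dim(F_n/I_n)=\dim\mathcal U_n$. Finally, choose $t$ with $N_t\ge n$. Since $U_t\neq0$, its window $U_t[0,n]$ is nonzero by Lemma 3.1(1). Thus $\mathcal U_n\ne0$. □

### A.2 Cut Ranks of the Blocks

*Proof of Lemma 4.1.* We use induction on $t$. The elements of $\mathcal B_0$ are words and have cut rank $1$. Assume that every element of $\mathcal B_t$ has cut rank at most $t!$.

If $t$ is not special, then $Z_t$ is a power of $z_t$ and has cut rank at most $t!$.

Suppose that $t$ is special, with $\alpha2^\alpha=t+1$. For $J\subseteq\{1,\dots,\alpha\}$, let $\Delta_J$ be the alternating sum of the products of the $c_r$ with $r\in J$, and put $\Delta_\emptyset=1$. Consider a position in the interval of the $m$th factor of the products in (4). Grouping permutations by the set of their first $m-1$ values and by their $m$th value gives
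$$\Delta_t=\sum_{|J|=m-1}\ \sum_{r\notin J}\pm\,\Delta_J\;c_r\;\Delta_{\{1,\dots,\alpha\}\setminus(J\cup\{r\})}.$$
At the chosen position, each summand has rank at most $t!$, because $c_r\in\mathcal B_t$. There are at most $\alpha2^\alpha=t+1$ summands. Hence $\Delta_t$ has cut rank at most $(t+1)!$, and so does $Z_t$.

In both cases, an element of $\mathcal B_{t+1}$ is a product of two copies of $Z_t$ and three elements of $\mathcal B_t$. By Lemma 3.2(1), its cut rank is at most $(t+1)!$. □
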